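\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\eps{\varepsilon}
\def\G{\mathcal{G}}
\def\DSF{\mathrm{DSF}}
\def\TC{\mathrm{MTC}}
\def\TTC{T\mbox{-}\mathrm{MTC}}
\def\OPT{\mathrm{OPT}}
\def\FPT{\mathrm{FPT}}
\def\Wone{\mathrm{W}[1]}

\title{On the Approximability Threshold of Temporal Connectivity\\ and Directed Steiner Forest}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study minimum weight subgraphs that connect given terminals in directed and in temporal graphs, and we determine the best possible exponent in the approximation ratio. Directed Steiner Forest with $k$ demand pairs has a polynomial-time $O(k^{1/2+\eps})$-approximation (Chekuri, Even, Gupta, Segev, TALG~7, 2011). We prove that the exponent $1/2$ is optimal unless $\FPT=\Wone$. For every $\eps>0$, there is then no $O(k^{1/2-\eps})$-approximation in time $f(k)\,n^{O(1)}$, and no $k^{1/2-\eps}n^{o(1)}$-approximation in polynomial time. The exponent $1/2$ was previously known to be optimal under a strong average-case hypothesis on planted cliques, while the Exponential Time Hypothesis and its gap version gave $1/4$. For temporal graphs, we deduce that the best ratio for connecting all pairs among $p$ terminals is $p^{1\pm o(1)}$. Thus, solving a separate single-source problem for each terminal, as proposed by Axiotis and Fotakis (ICALP 2016), is essentially optimal. Our reduction is deterministic, starts from the exact Clique problem, and does not use the PCP theorem.
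\end{abstract}

\section{Introduction}
\label{s:intro}

The links of a transportation or communication network are often available only at certain times. A route must then use its links in chronological order, and reachability is no longer transitive: a message from $u$ may arrive at $v$ after the last connection from $v$ to $w$ has left. This has a direct effect on network design. In a static network, even a directed one, we can connect a set of terminals to each other by routing everything through one of them. In a time-dependent network, there may be no such meeting point. In this work, we determine how much this costs in terms of approximability. The answer comes from a tight lower bound for a classical static problem, Directed Steiner Forest.

\smallskip\noindent{\bf Temporal Connectivity and Directed Steiner Forest.}
In a \emph{temporal graph} \cite{KKK02}, every undirected edge carries a set of time labels, and a \emph{temporal path} traverses its edges at non-decreasing times. Each use of an edge at a given time has a weight. Minimum Temporal Connectivity ($\TC$) asks for a minimum weight subgraph with a temporal path from every vertex to every other vertex \cite{AF16}. In the version with terminals ($\TTC$), only the pairs within a given vertex set $T$ have to be connected.

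In Directed Steiner Forest ($\DSF$), also known as Directed Steiner Network, we are given a weighted directed graph on $n$ vertices and $k$ ordered vertex pairs. We seek a minimum weight subgraph with a directed path for each pair. Both temporal problems reduce to $\DSF$ by making a copy of every vertex for every time step.

\smallskip\noindent{\bf Previous Work and Motivation.}
Kempe et al.\ \cite{KKK02} asked how sparse a temporally connected spanning subgraph can be. Axiotis and Fotakis \cite{AF16} showed that $\Omega(n^2)$ edges may be needed. Temporal cliques, in contrast, need only $O(n\log n)$ edges \cite{CPS21}, and in fact $O(n)$ \cite{Bal26}. The exact and parameterized complexity of finding a smallest such subgraph is studied in \cite{CDMZ26}.

The approximability of $\TC$ was investigated in \cite{AF16}. The single-source problem behaves like Directed Steiner Tree and has an $O(n^\eps)$-approximation by \cite{Char99}. For the all-pairs problem, \cite{AF16} takes the union of $n$ single-source solutions, which is an $O(n^{1+\eps})$-approximation, and gives a second algorithm by a reduction to $\DSF$. The lower bound of \cite{AF16} is $2^{\log^{1-\eps}n}$, unless $\mathrm{NP}$ has quasipolynomial-time algorithms. With $p$ terminals, the union of single-source solutions has ratio $O(p^{1+\eps})$. In a static directed graph, one in-tree and one out-tree already give $O(p^\eps)$. Our starting point is the question of whether the extra factor $p$ is necessary in temporal graphs.

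There is a corresponding question for $\DSF$. Charikar et al.\ \cite{Char99} obtained a ratio of $\tilde O(k^{2/3})$, and Chekuri et al.\ \cite{CEGS11} improved it to $O(k^{1/2+\eps})$. This is still the best ratio in terms of $k$ (in terms of $n$, Berman et al.\ \cite{BBMRY13} obtain $O(n^{2/3+\eps})$). The problem is solvable exactly in time $n^{O(k)}$ \cite{FR06} and is $\Wone$-hard with parameter $k$ \cite{GNS11}. Dodis and Khanna \cite{DK99} showed that it is as hard to approximate as Label Cover. Chitnis et al.\ \cite{CFM21} excluded a $k^{o(1)}$-approximation in time $f(k)\,n^{O(1)}$ under the Gap Exponential Time Hypothesis (Gap-ETH). Dinur and Manurangsi \cite{DM18} raised this to $k^{1/4-o(1)}$, and obtained the same bound for polynomial time under ETH. Manurangsi et al.\ \cite{MRS21} reached the exponent $1/2$, under the average-case Strongish Planted Clique Hypothesis.

A refutation of ETH, and hence of Gap-ETH, has recently been announced \cite{Ope26}. It would remove the basis of the bounds in \cite{CFM21,DM18}. The standard assumption $\FPT\neq\Wone$ is not known to be affected (see \cite{KPSXZ26}).

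\smallskip\noindent{\bf Contribution.}
We answer both questions under the assumption $\FPT\neq\Wone$.

In Section~\ref{s:dsf}, we prove that for every $\eps>0$, $\DSF$ has no $O(k^{1/2-\eps})$-approximation, even in time $f(k)\,n^{O(1)}$ (Theorem~\ref{th:dsf}). For polynomial-time algorithms, we also exclude the ratio $k^{1/2-\eps}n^{o(1)}$. So the exponent of \cite{CEGS11} cannot be improved, even at the price of polylogarithmic or other subpolynomial factors in $n$. The hard instances are acyclic and have weights $0$ and $1$. In one case, every paid arc can be shared by about $\sqrt k$ pairs. In the other case, no solution is much better than buying a separate arc for each pair (Theorem~\ref{th:gap}).

In Section~\ref{s:temporal}, we show that $\TTC$ with $p$ terminals has no $O(p^{1-\eps})$-approximation in time $f(p)\,n^{O(1)}$ and no $p^{1-\eps}n^{o(1)}$-approximation in polynomial time (Theorem~\ref{th:temporal}). This matches the $O(p^{1+\eps})$ upper bound. For $\TC$ itself, the threshold is $k^{1/2\pm o(1)}$, where $k$ is the number of vertex pairs not already connected by edges of weight $0$. The lower bounds hold when every edge has one time label and all labels are distinct. They therefore apply to strict and to non-strict temporal paths.

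Our bounds are tight in the number of terminals and in the number of pairs. The hard instances have many non-terminal vertices, so we do not determine the best ratio as a function of $n$ alone. We also leave open whether $\mathrm{P}\neq\mathrm{NP}$ suffices for the polynomial-time lower bound.

\smallskip\noindent{\bf Comparison to Previous Work.}
The bound of \cite{MRS21} excludes $o(\sqrt k)$, so its lower-order term is sharper than ours, but it needs a stronger and distributional assumption. A bound in terms of $k$ alone also does not exclude a ratio such as $k^{1/3}\log n$, as our second bound does.

The lower bounds in \cite{CFM21,DK99,DM18,MRS21} go through problems with binary constraints, and each demand pair checks one constraint. Under $\FPT\neq\Wone$, the results that we know for the relevant list version of such problems give constant gaps \cite{LCLLZ25}. In our reduction, the path of every demand pair checks \emph{all} constraints of a Clique instance, one after the other. Between checks, it carries only a small fragment of an encoding of the clique. The main point of the proof is that inconsistent paths cannot share their arcs.

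Several ingredients come from earlier work. Codes are used to create gaps from $\Wone$-hard problems in \cite{KLM19}, and long paths are used to amplify such gaps in \cite{Wlo20}. We force each pair to follow a prescribed route by Behrend's sphere construction \cite{Beh46}, in the layered form of \cite{Alo02}; routes are forced for a similar purpose in \cite{CK09}. The set system of Lemma~\ref{l:windows} is an intersection disperser in the sense of \cite{DM18}, where agreement is also propagated along many disjoint paths. We construct it by a standard method for small sample spaces (cf.\ \cite{NN93}). Lemma~\ref{l:paths} is closely related to Janzer's bound for rainbow theta graphs \cite{Jan23}. We give a direct proof of the form that we need, using the sampling argument of \cite{KKT95} and ball growing as in \cite{BS07}.

\section{The Model and Preliminaries}
\label{s:prelim}

We write $[m]$ for $\{1,\ldots,m\}$. Logarithms are binary, and all weights are nonnegative.

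\smallskip\noindent{\bf Directed Steiner Forest.}
An instance of $\DSF$ consists of a directed graph $H$ with $n$ vertices, arc weights, and a set $D$ of $k$ ordered pairs of distinct vertices. A solution is a subgraph that has an $s$--$t$ path for every $(s,t)\in D$, and $\OPT$ is the least weight of a solution. The \emph{terminals} are the vertices that occur in $D$, and $p$ is their number. Thus, $p/2\le k\le p^2$.

\smallskip\noindent{\bf Temporal Connectivity.}
A temporal graph $\G$ has a set $V$ of $n$ vertices and a set of weighted \emph{temporal edges} $(e,t)$, where $e$ is an unordered vertex pair and $t\in[L]$ is a time label. We may assume that every label in $[L]$ is used. The graph is \emph{simple} if each vertex pair has at most one label. A \emph{temporal path} is a path whose labels are non-decreasing. It is \emph{strict} if they are increasing.

Given $T\subseteq V$, the problem $\TTC$ asks for a minimum weight set of temporal edges that contains a temporal $u$--$v$ path for every ordered pair of distinct $u,v\in T$. The problem $\TC$ is the case $T=V$. We call such a pair \emph{missing} if $\G$ has no temporal $u$--$v$ path of weight $0$. For the temporal problems, $k$ is the number of missing pairs and $p$ is the number of vertices that occur in them. In particular, $p\le|T|$ and $k\le p^2$.

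\smallskip\noindent{\bf The Complexity Assumption.}
The Clique problem asks whether a graph $G$ with $\nu$ vertices has a clique of size $\kappa$. It is $\Wone$-complete \cite{DF95}. So $\FPT\neq\Wone$ means that Clique cannot be solved in time $f(\kappa)\,\nu^{O(1)}$ for any computable function $f$. Throughout, $f$ denotes a computable function, which we may take to be non-decreasing. As is usual in this setting, $n^{o(1)}$ stands for $n^{1/g(n)}$, where $g$ is positive, computable, non-decreasing and unbounded. This includes polylogarithmic functions and $2^{\log^{1-\eps}n}$.

\smallskip\noindent{\bf Codes and Windows.}
We use two elementary constructions, both proved in Appendix~\ref{s:app}. The first is the greedy Gilbert--Varshamov code.

\begin{lemma}\label{l:code}
Let $m,q,\Lambda$ be positive integers and let $\eta\in(0,1]$ satisfy $q^{\eta\Lambda}\ge 2^\Lambda m$. In time polynomial in $q^\Lambda$, we can find $m$ words in $[q]^\Lambda$, any two of which agree in fewer than $\eta\Lambda$ positions.
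\end{lemma}

The second is a family of small sets, which we call \emph{windows}, that intersect roughly as independent random sets do.

\begin{lemma}\label{l:windows}
Let $\kappa\ge2$ and $\sigma\ge1$ be integers and let $r=2\kappa^\sigma$. There is a number $c$, computable from $\kappa$ and $\sigma$, with the following property. Given a set $A$ of $m\ge2$ elements, we can construct in time $O(m^c)$ a nonempty set $\Omega$ with $|\Omega|\le c\log m$ and sets $W_a\subseteq\Omega$, for $a\in A$, such that
\begin{enumerate}
\item[(i)] $|W_a|=|\Omega|/\kappa$ for every $a\in A$; and
\item[(ii)] for any pairwise disjoint nonempty sets $A_1,\ldots,A_r\subseteq A$, each of size at most $\sigma$,
\[
 \Bigl|\,\bigcup_{i\in[r]}\ \bigcap_{a\in A_i}W_a\,\Bigr|>|\Omega|/2 .
\]
\end{enumerate}
\end{lemma}

\section{A Lower Bound on the Approximability of Directed Steiner Forest}
\label{s:dsf}

This section proves our main result. We state it for the number of terminals, since this form is stronger and is the one needed for temporal graphs.

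\begin{theorem}\label{th:dsf}
Let $\eps\in(0,1/2)$ be a constant. Unless $\FPT=\Wone$, $\DSF$ has
\begin{enumerate}
\item[(a)] no $O(p^{1-\eps})$-approximation algorithm with running time $f(p)\,n^{O(1)}$; and
\item[(b)] no $p^{1-\eps}n^{o(1)}$-approximation algorithm with polynomial running time.
\end{enumerate}
The same holds with $k^{1/2-\eps}$ in place of $p^{1-\eps}$ and $f(k)$ in place of $f(p)$. All these statements hold for acyclic graphs with weights in $\{0,1\}$.
\end{theorem}

We first prove a lemma on colored graphs (Section~\ref{s:paths}). We then give the reduction from Clique (Section~\ref{s:gap}) and choose its parameters (Section~\ref{s:params}).

\subsection{Color-Disjoint Paths in Dense Graphs}
\label{s:paths}

In the next lemma, each edge has a set of colors, and the color set of a path is the union of the color sets of its edges. A path is \emph{short} if it has fewer than $4d$ edges.

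\begin{lemma}\label{l:paths}
Let $d,\ell,r,B$ be positive integers, and let $\Gamma$ be a simple graph with at most $B$ vertices. Suppose that every edge has a nonempty set of at most $\ell$ colors, and that edges with a common endpoint have disjoint color sets. If
\[
 |E(\Gamma)|>8d\,(16d^2\ell r)^\ell\,B^{1+1/d},
\]
then the endpoints of some edge are joined by $r$ short paths with pairwise disjoint color sets.
\end{lemma}

\begin{proof}
Assume that no edge has this property. For each edge $e=\{u,v\}$, take a maximal family of short $u$--$v$ paths with pairwise disjoint color sets, and let $F_e$ be the set of their colors. Then $|F_e|\le4d\ell r$, and every short $u$--$v$ path has a color in $F_e$.

\smallskip\noindent\emph{Sampling.}
Let $\theta=1/(16d^2\ell r)$ and $K=\lfloor B^{1/d}\rfloor+1$, so that $K^d>B$ and $K\le2B^{1/d}$. We perform $2d$ independent rounds. In each round, every color is sampled independently with probability $\theta$. An edge is \emph{active} in a round if all its colors are sampled in that round. This has probability at least $\theta^\ell$. The edges at a fixed vertex are active independently, because their color sets are disjoint.

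Let $\Gamma_i$ be the spanning subgraph of $\Gamma$ formed by the edges that are active in at least one of the first $i$ rounds. Let $b_i(u)$ be the number of vertices within distance $i$ of $u$ in $\Gamma_i$. We have $b_0(u)=1$ and $b_{i-1}(u)\le b_i(u)\le B$.

\smallskip\noindent\emph{Scanning.}
For each round $i$ and each vertex $u$, we go through the neighbors $v$ of $u$ in $\Gamma$ that satisfy $b_{i-1}(v)\ge b_{i-1}(u)$, in a fixed order. We maintain a set $X$, which is empty at the start of the scan.
\begin{itemize}
\item If $v$ is within distance $2(i-1)$ of a vertex of $X$ in $\Gamma_{i-1}$, we skip $v$.
\item Otherwise, we inspect the edge $\{u,v\}$. If it is active in round $i$, we add $v$ to $X$. If it is not, we declare it \emph{lost}.
\end{itemize}
We stop the scan as soon as $|X|=K$. In this case, we say that $u$ \emph{expands} in round $i$.

Conditioned on the earlier rounds and on the earlier steps of this scan, an inspected edge is active with probability at least $\theta^\ell$. At most $K$ inspected edges are active. Hence, a scan inspects at most $K\theta^{-\ell}$ edges in expectation. Summing over all scans, the expected number of edges that are ever lost is at most
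\begin{equation}\label{eq:lost}
 2d\cdot B\cdot K\theta^{-\ell}\ \le\ 4d\,\theta^{-\ell}B^{1+1/d}.
\end{equation}

\smallskip\noindent\emph{Each Edge is Likely to be Lost.}
Suppose that $u$ expands in round $i$, and consider the balls of radius $i-1$ in $\Gamma_{i-1}$ around the $K$ vertices of $X$. They are pairwise disjoint, and each has at least $b_{i-1}(u)$ vertices. They all lie within distance $i$ of $u$ in $\Gamma_i$. Therefore, $b_i(u)\ge K\,b_{i-1}(u)$. Since $K^d>B$, every vertex expands in fewer than $d$ rounds.

Now let $e=\{u,v\}$ be an edge that is never lost. There is a round $i\le2d$ in which neither endpoint expands. By symmetry, assume that $b_{i-1}(v)\ge b_{i-1}(u)$. The scan of $u$ in round $i$ reaches $v$, and it either skips $v$ or adds $v$ to $X$. In both cases, $\Gamma_i$ has a $u$--$v$ path with at most $2(i-1)+1<4d$ edges. So some color of $F_e$ is sampled in some round. The probability of the latter event is at most $2d\,|F_e|\,\theta\le1/2$.

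Thus, every edge is lost with probability at least $1/2$. By (\ref{eq:lost}), $|E(\Gamma)|\le8d\,\theta^{-\ell}B^{1+1/d}$, which contradicts the hypothesis.
\end{proof}

\subsection{The Reduction from Clique}
\label{s:gap}

The reduction has two free parameters. The parameter $d$ controls the accuracy of the exponent, and $h$ controls the number of terminals. The exponent of $\nu$ in the running time is an absolute constant.

\begin{theorem}\label{th:gap}
There are a computable function $C=C(\kappa,d)\ge2$ and a deterministic algorithm with the following property. The input is a graph $G$ with $\nu$ vertices and integers $\kappa\ge3$, $d\ge7$ and $h\ge C$. In time $(h^C\nu)^{O(1)}$, the algorithm outputs a feasible $\DSF$ instance on an acyclic graph with weights in $\{0,1\}$ and with $h\le p\le h^{d+1}$ terminals, such that
\begin{enumerate}
\item[(i)] if $G$ has a clique of size $\kappa$, then $\OPT\le h^{d+1}$; and
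\item[(ii)] if $G$ has no clique of size $\kappa$, then $\OPT>h^{2d-5}$.
\end{enumerate}
Every demand pair leads from a vertex of in-degree $0$ to a vertex of out-degree $0$, and there are at least two terminals of each kind.
\end{theorem}

\begin{proof}
Let $\ell=\binom\kappa2$, and let $\pi_1,\ldots,\pi_\ell$ be the two-element subsets of $[\kappa]$. The graph has one layer for each $\pi_j$. We impose finitely many lower bounds on $C$ in the course of the proof, each computable from $\kappa$ and $d$.

\smallskip\noindent\emph{Sites and Routes.}
The squared Euclidean length of a vector in $[h]^d$ takes at most $dh^2$ values. So we can find a set $Y\subseteq[h]^d$ of at least $h^{d-2}/d$ vectors of equal length. Let $P=[(\ell+2)h]^d$. A \emph{site} is a pair $(j,z)\in[\ell]\times P$, and $j$ is its \emph{layer}. For $C\ge\ell(\ell+2)^d$, the number of sites is
\begin{equation}\label{eq:sites}
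 m=\ell(\ell+2)^dh^d\le h^{d+1}.
\end{equation}
A \emph{route} is a pair $(x,y)\in[h]^d\times Y$. It \emph{visits} the sites $(j,x+jy)$, for $j\in[\ell]$. Any two sites visited by a route determine $x$ and $y$. Hence,
\begin{equation}\label{eq:lines}
 \text{two distinct routes visit at most one common site.}
\end{equation}

\smallskip\noindent\emph{States.}
We apply Lemma~\ref{l:windows} to the set of sites, with $\sigma=4d\ell$ and $r=2\kappa^\sigma$. This gives a set $\Omega$ and a window $W_a$ for every site $a$. Let $q=\lceil4\nu^{2/|\Omega|}\rceil$. Then
\[
 q^{|\Omega|/2}\ge2^{|\Omega|}\nu\qquad\text{and}\qquad q^{|\Omega|}\le5^{|\Omega|}\nu^2 .
\]
By Lemma~\ref{l:code} with $\eta=1/2$, we can assign to each vertex $v$ of $G$ a \emph{codeword} $c_v:\Omega\to[q]$, so that the codewords of distinct vertices agree in fewer than $|\Omega|/2$ positions.

Let $a=(j,z)$ be a site, and let $\pi_j=\{i,i'\}$. A \emph{state} at $a$ is a tuple $(\varphi_1,\ldots,\varphi_\kappa)$ of functions with values in $[q]$, of the following form.
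\begin{itemize}
\item We have $\varphi_i=c_v$ and $\varphi_{i'}=c_{v'}$ for two adjacent vertices $v,v'$ of $G$. We say that the state \emph{names} $v$ for index $i$ and $v'$ for index $i'$.
\item Each of the other $\kappa-2$ functions is an arbitrary function with domain $W_a$.
\end{itemize}
States at different sites are regarded as different. Two states are \emph{compatible} if, for every $i\in[\kappa]$, their $i$-th functions agree wherever both are defined. Since $|W_a|=|\Omega|/\kappa$, the number of states at a site is at most $\nu^2q^{|\Omega|}\le5^{|\Omega|}\nu^4$.

\smallskip\noindent\emph{The Construction.}
For every state $\alpha$, the graph $H$ has two vertices $\alpha^-,\alpha^+$ and an arc $(\alpha^-,\alpha^+)$ of weight $1$. A subgraph \emph{buys} $\alpha$ if it contains this arc. There is also a source $s_x$ for every $x\in[h]^d$ and a sink $t_z$ for every $z\in P$. For every $y\in Y$, we add the following arcs of weight $0$, whenever their endpoints exist:
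\begin{itemize}
\item $(s_x,\alpha^-)$, for every state $\alpha$ at $(1,x+y)$;
\item $(\alpha^+,\beta^-)$, for all compatible states $\alpha$ at $(j,z)$ and $\beta$ at $(j+1,z+y)$;
\item $(\alpha^+,t_{z+y})$, for every state $\alpha$ at $(\ell,z)$.
\end{itemize}
For every route $(x,y)$, we create the demand pair $(s_x,t_{x+(\ell+1)y})$. We also join its two vertices by a \emph{direct arc} of weight $1$, which makes the instance feasible. Distinct routes give distinct pairs, so
\begin{equation}\label{eq:k}
 k=h^d|Y|\ge h^{2d-2}/d .
\end{equation}
The graph is acyclic. At least $h^d$ sources and at least $h^d$ sinks occur in demand pairs, and $p\le2|P|\le m\le h^{d+1}$. By Lemma~\ref{l:windows} and (\ref{eq:sites}), $|\Omega|\le c(d+1)\log h$. So, for large enough $C$, the windows, the codewords and the graph $H$ can all be computed in time $(h^C\nu)^{O(1)}$.

Consider a path for the demand pair of the route $(x,y)$, other than its direct arc. It uses one state in each layer, and it makes $\ell+1$ steps $y_0,\ldots,y_\ell\in Y$ whose sum is $(\ell+1)y$. Taking inner products with $y$ gives
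\[
 \sum_{j=0}^{\ell}\langle y_j,y\rangle=(\ell+1)\|y\|^2 .
\]
All vectors of $Y$ have the same length, so each term is at most $\|y\|^2$, with equality only if $y_j=y$. Hence, all steps are equal to $y$, and the states of the path lie exactly at the sites visited by $(x,y)$.

\smallskip\noindent\emph{Intuition.}
A clique lets us serve all routes with one state per site, and there are about $\sqrt k$ sites. Without a clique, every path through the layers must name two different vertices for some index. A single path may be able to do this, because only a small part of a codeword survives the passage through the windows in between. However, routes that share a state preserve different parts. If states are shared heavily, Lemma~\ref{l:paths} finds many independent chains of routes between two states that name different vertices. Together, these chains preserve more than half of the codeword, which is impossible.

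\smallskip\noindent\emph{Proof of (i).}
Let $v_1,\ldots,v_\kappa$ be a clique. At each site $a=(j,z)$, we buy the state whose $i$-th function is $c_{v_i}$ for $i\in\pi_j$, and the restriction of $c_{v_i}$ to $W_a$ for $i\notin\pi_j$. Any two of these states are compatible. Together with the arcs of weight $0$, they contain a path for every demand pair. The total weight is $m\le h^{d+1}$.

\smallskip\noindent\emph{Proof of (ii).}
Suppose that $G$ has no clique of size $\kappa$, and consider a solution of weight $B$. Every path for a demand pair has positive weight, so $B\ge1$. At most $B$ routes have their direct arc in the solution. For every other route $\rho$, we fix a path in the solution for its demand pair. We denote the states of this path by $\alpha_1(\rho),\ldots,\alpha_\ell(\rho)$.

We say that $\rho$ has a \emph{conflict} at $(j,j')$, where $j<j'$, if $\pi_j$ and $\pi_{j'}$ have a common index for which $\alpha_j(\rho)$ and $\alpha_{j'}(\rho)$ name different vertices. Every such route has a conflict. Otherwise, its states name a single vertex $v_i$ for each $i\in[\kappa]$. Each pair $\{i,i'\}$ is some $\pi_j$, so $v_i$ and $v_{i'}$ are adjacent, and $G$ has a clique of size $\kappa$.

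We fix $j<j'$ such that $\pi_j$ and $\pi_{j'}$ have a common index $i$. This index is unique. We now bound the number of routes with a conflict at $(j,j')$. If $j'=j+1$, there are none, because consecutive states are compatible and both $i$-th functions are defined on all of $\Omega$. So let $j'>j+1$.

We define a graph $\Gamma$ whose vertices are the bought states in layers $j$ and $j'$. For each route $\rho$ with a conflict at $(j,j')$, it has the edge $\{\alpha_j(\rho),\alpha_{j'}(\rho)\}$. The colors of this edge are the sites that $\rho$ visits strictly between layers $j$ and $j'$. By (\ref{eq:lines}), distinct routes give distinct edges, and edges with a common endpoint have disjoint color sets. Each color set is nonempty and has size at most $\ell$, and $\Gamma$ has at most $B$ vertices.

For a vertex $\alpha$ of $\Gamma$, let $c(\alpha)$ be its $i$-th function, which is a codeword. We claim that if a path of $\Gamma$ with color set $A'$ joins $\alpha$ and $\beta$, then
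\begin{equation}\label{eq:transport}
 c(\alpha)\text{ and }c(\beta)\text{ agree on }\bigcap_{a\in A'}W_a .
\end{equation}
It suffices to check this for a single edge, coming from a route $\rho$. Let $\omega$ lie in the windows of all its colors. Then the $i$-th function of each of the states $\alpha_j(\rho),\alpha_{j+1}(\rho),\ldots,\alpha_{j'}(\rho)$ is defined at $\omega$. Consecutive states are compatible, so all these functions have the same value at $\omega$. This proves (\ref{eq:transport}).

Suppose that the endpoints $\alpha,\beta$ of some edge of $\Gamma$ are joined by $r$ short paths with pairwise disjoint color sets. Each of these sets has size at most $4d\ell=\sigma$. By (\ref{eq:transport}) and Lemma~\ref{l:windows}(ii), the codewords $c(\alpha)$ and $c(\beta)$ agree in more than $|\Omega|/2$ positions. So $\alpha$ and $\beta$ name the same vertex for index $i$, although their edge represents a conflict. Hence, there is no such edge, and Lemma~\ref{l:paths} gives
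\[
 |E(\Gamma)|\le8d\,(16d^2\ell r)^\ell B^{1+1/d}.
\]

Summing over the fewer than $\ell^2$ choices of $(j,j')$, and adding the routes served by direct arcs, we obtain
\[
 k\le C_0\,B^{1+1/d},\qquad\text{where } C_0=1+8d\ell^2(16d^2\ell r)^\ell .
\]
The number $C_0$ depends only on $\kappa$ and $d$, and we require $C>dC_0$. If $B\le h^{2d-5}$, then $B^{1/d}\le h^2$ and $k\le C_0h^{2d-3}<h^{2d-2}/d$. This contradicts (\ref{eq:k}).
\end{proof}

\subsection{The Proof of Theorem~\ref{th:dsf}}
\label{s:params}

Let $d=\lceil9/\eps\rceil$. Given an instance $(G,\kappa)$ of Clique with $\kappa\ge3$, let $C=C(\kappa,d)$. For every $h\ge C$, the instance of Theorem~\ref{th:gap} satisfies
\[
 p^{1-\eps}\le h^{(d+1)(1-\eps)}\le h^{d-8}.
\]
An algorithm with ratio at most $h^{d-6}$ on this instance decides whether $G$ has a clique of size $\kappa$: it returns a solution of weight at most $h^{2d-5}$ if and only if there is one.

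For (a), suppose that the ratio is $c_0p^{1-\eps}$, and let $h=\lceil\max\{C,c_0\}\rceil$. Then the ratio is at most $h^{d-7}$. Both $h^C$ and $p$ are bounded by computable functions of $\kappa$. So the reduction followed by the algorithm solves Clique in time $f'(\kappa)\,\nu^{O(1)}$, for a computable function $f'$.

For (b), suppose that the ratio is $p^{1-\eps}n^{1/g(n)}$, and let $h=\lceil\nu^{1/C}\rceil$. If $\nu\ge C^C$, then $h\ge C$ and $h^C\le2^C\nu\le\nu^2$. So the reduction takes polynomial time, and $h\le n\le\nu^{c_1}$ for an absolute constant $c_1$. If also $g(h)\ge c_1C$, then
\[
 n^{1/g(n)}\le\nu^{c_1/g(h)}\le\nu^{1/C}\le h,
\]
and the ratio is again at most $h^{d-7}$. Both conditions hold once $\nu$ exceeds a computable function of $\kappa$. For smaller graphs, we solve Clique by exhaustive search. In both (a) and (b), we conclude that $\FPT=\Wone$.

Finally, $k\le p^2$ implies $k^{1/2-\eps}\le p^{1-\eps}$ and $f(k)\le f(p^2)$. So the statements for $k$ follow from those for $p$. \qed

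\section{The Approximability of All-Pairs Temporal Connectivity}
\label{s:temporal}

We now return to temporal graphs. We first record the upper bound, which follows from known results, and then show that Theorem~\ref{th:dsf} matches it.

\subsection{An Approximation Algorithm}

\begin{theorem}\label{th:upper}
For every constant $\eps>0$, $\TTC$ and $\TC$ have a polynomial-time $O(k^{1/2+\eps})$-approximation algorithm, and hence a polynomial-time $O(p^{1+\eps})$-approximation algorithm.
\end{theorem}

\begin{proof}
We use the time-expanded graph. It has a vertex $(v,t)$ for all $v\in V$ and $t\in[L+1]$, and an arc of weight $0$ from $(v,t)$ to $(v,t+1)$. For each temporal edge $(\{u,v\},t)$, we add a new arc with the weight of this edge. We add arcs of weight $0$ from $(u,t)$ and $(v,t)$ to its tail, and from its head to $(u,t)$ and $(v,t)$. For strict paths, the last two arcs lead to $(u,t+1)$ and $(v,t+1)$ instead. Each missing pair $(u,v)$ becomes the demand pair $((u,1),(v,L+1))$.

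A set of temporal edges contains a temporal $u$--$v$ path if and only if the corresponding arcs, together with the auxiliary arcs of weight $0$, contain a path from $(u,1)$ to $(v,L+1)$. So the two instances have the same optimum. By \cite{CEGS11}, $\DSF$ with $k$ pairs has a polynomial-time $O(k^{1/2+\eps})$-approximation. We return the temporal edges chosen by this algorithm and all temporal edges of weight $0$. The bound in terms of $p$ follows from $k\le p^2$.
\end{proof}

\subsection{A Matching Lower Bound}

\begin{theorem}\label{th:temporal}
Unless $\FPT=\Wone$, all the lower bounds of Theorem~\ref{th:dsf} hold for $\TC$, and also for $\TTC$ with $|T|=p$. They hold on simple temporal graphs with weights in $\{0,1\}$ and pairwise distinct time labels, and thus for both strict and non-strict temporal paths.
\end{theorem}

\begin{proof}
We transform an instance $(H,D)$ of Theorem~\ref{th:gap} into a temporal graph $\G$ with the same optimum. As in \cite[Section~5]{AF16}, very early and very late edges of weight $0$ take care of the pairs that we are not interested in.

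\smallskip\noindent\emph{The Construction.}
Let $S$ be the set of sources and $S'$ the set of sinks that occur in $D$. For each $(s,t)\in(S\times S')\setminus D$, we add to $H$ an arc $(s,t)$ of weight $0$. Sources have no incoming arcs and sinks have no outgoing arcs, so this arc is of no use to any other pair. We number the arcs $e_1,e_2,\ldots$ so that the numbers increase along every directed path, which is possible because the graph is acyclic. Let $U$ consist of the vertices of $H$ and a new vertex $y_i$ for each arc $e_i$. The vertex set of $\G$ is $V=U\cup\{a,a',b,b'\}$, where $a,a',b,b'$ are new.

We fix distinct $s_1,s_2\in S$ and distinct $t_1,t_2\in S'$. The edges of $\G$ are listed below and receive the labels $1,2,3,\ldots$ in the order of the list.
\begin{description}
\item[Early edges:] $\{b,t_1\}$ and $\{b',t_1\}$; then $\{u,a\}$ for all $u\in U\setminus S$; then $\{a,a'\}$; then $\{a',u\}$ for all $u\in U\setminus S$; then $\{t_2,b\}$ and $\{t_2,b'\}$.
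\item[Middle edges:] for $i=1,2,\ldots$, first $\{u,y_i\}$ and then $\{y_i,v\}$, where $e_i=(u,v)$.
\item[Late edges:] $\{a,s_1\}$ and $\{a',s_1\}$; then $\{u,b\}$ for all $u\in U\setminus S'$; then $\{b,b'\}$; then $\{b',u\}$ for all $u\in U\setminus S'$; then $\{s_2,a\}$ and $\{s_2,a'\}$.
\end{description}
The middle edge $\{u,y_i\}$ has the weight of $e_i=(u,v)$, and all other edges have weight $0$. No vertex pair is listed twice, so $\G$ is simple.

\smallskip\noindent\emph{Pairs Outside $S\times S'$.}
Every vertex of $V\setminus S$ reaches $a$ or $a'$ before the time of the edge $\{a,a'\}$. From this time on, both $a$ and $a'$ reach every vertex of $V\setminus S$ by early edges. So the early edges connect all ordered pairs in $V\setminus S$. By symmetry, the late edges connect all ordered pairs in $V\setminus S'$. A vertex of $V\setminus S$ also reaches every source, by going to $a$ on early edges and continuing on late edges. Thus, all pairs outside $S\times S'$ are connected at weight $0$.

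\smallskip\noindent\emph{Pairs in $S\times S'$.}
No early edge is incident to $S$, and no late edge is incident to $S'$. Hence, a temporal path from $s\in S$ to $t\in S'$ uses only middle edges. It can pass through $y_i$ only from the tail of $e_i$ to its head. So it corresponds to a directed $s$--$t$ path of the same weight. Conversely, every directed $s$--$t$ path gives a temporal path, by the numbering of the arcs.

It follows that the missing pairs of $\G$ are exactly those in $D$. Moreover, a set of edges that includes all edges of weight $0$ is feasible for $\TC$, or for $\TTC$ with $T=S\cup S'$, if and only if the corresponding arcs are feasible for $(H,D)$. The transformation takes polynomial time, preserves $k$, $p$ and the optimum, and does not decrease the number of vertices. So the argument of Section~\ref{s:params} applies without change.
\end{proof}

\appendix

\section{Codes and Windows: Omitted Proofs}
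\label{s:app}

\subsection{The Proof of Lemma~\ref{l:code}}

We choose the words one at a time. A chosen word rules out every word that agrees with it in at least $\eta\Lambda$ positions. Such a word is described by a set of $\lceil\eta\Lambda\rceil$ positions of agreement and its symbols elsewhere, so there are at most $2^\Lambda q^{(1-\eta)\Lambda}$ of them. While fewer than $m$ words have been chosen, fewer than $m\,2^\Lambda q^{(1-\eta)\Lambda}\le q^\Lambda$ words are ruled out. So another word is available, and we find it by going through $[q]^\Lambda$. Since $m\le q^\Lambda$, the total time is polynomial in $q^\Lambda$. \qed

\subsection{The Proof of Lemma~\ref{l:windows}}

Let $\eta=1/(2r^2\sigma^2)$, $q=4^{1/\eta}$ and $\Lambda=\lceil\log m\rceil$. Then $q^{\eta\Lambda}=4^\Lambda\ge2^\Lambda m$. By Lemma~\ref{l:code}, we can assign a word $g_a\in[q]^\Lambda$ to every $a\in A$, so that any two of these words agree in fewer than $\eta\Lambda$ positions. We let $\Omega$ be the set of pairs $(\lambda,\psi)$, where $\lambda\in[\Lambda]$ and $\psi$ is a function from $[q]$ to $[\kappa]$, and we define
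\[
 W_a=\{(\lambda,\psi)\in\Omega:\ \psi(g_a(\lambda))=1\}.
\]
Property (i) is immediate. We have $|\Omega|=\kappa^q\Lambda$ and $q^\Lambda\le m^{2\log q}$, and $q$ depends only on $\kappa$ and $\sigma$. This gives the bounds on the size and on the running time.

For (ii), we choose $(\lambda,\psi)\in\Omega$ uniformly at random. The set $A'=A_1\cup\cdots\cup A_r$ has at most $r\sigma$ elements. So, with probability at least $1-\binom{r\sigma}{2}\eta\ge3/4$, the symbols $g_a(\lambda)$, for $a\in A'$, are pairwise distinct. We condition on any such $\lambda$. Then the events $(\lambda,\psi)\in W_a$, for $a\in A'$, are independent, and each has probability $1/\kappa$. Since the sets $A_i$ are disjoint, the $r$ events $(\lambda,\psi)\in\bigcap_{a\in A_i}W_a$ are also independent, and each has probability at least $\kappa^{-\sigma}$. The probability that none of them occurs is at most
\[
 (1-\kappa^{-\sigma})^r\le e^{-2}<1/4 .
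\]
Hence, the union in (ii) contains more than a $9/16$ fraction of $\Omega$. \qed

\end{document}
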